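\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Infinite sequential Nash equilibrium\\ without optimal strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A transfer theorem of Le Roux states that, in ZF+DC, determinacy of two-agent win-lose games yields Nash equilibria in multi-agent multi-outcome infinite sequential games, as long as no preference has an infinite ascending chain. Its proof extends the preferences to well-orders, defines the best guarantee of an agent at a node, and shows that a limit of optimal strategies still achieves these guarantees. This article gives a short proof that uses none of these steps. Each agent keeps one outcome as a benchmark, raises it whenever he or she can force something better than a higher benchmark, and moves only when no raise is available. The resulting play is then supported by the usual threats. The proof also shows that the outcomes need not be well-orderable.
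\end{abstract}

\section{Introduction}

In a sequential game, agents make choices one after the other, in full view of the past. When the game lasts forever, it is already a deep question whether one of two opponents can win for sure. Martin answered it positively for Borel~\cite{Martin75} and quasi-Borel~\cite{Martin90} winning sets.

Game theory usually deals with more agents and more outcomes, and asks for a Nash equilibrium rather than for a winning strategy. Le Roux~\cite{LeRoux13} proved that this adds no set-theoretic difficulty: determinacy can be transferred to existence of Nash equilibria, provided that no agent has an infinite chain of better and better outcomes. Most of his proof is spent on building one play along which every agent obtains the best that he or she could guarantee. However, the definition of Nash equilibrium only asks that nobody can do \emph{better}. Is it necessary to know what is \emph{best}?

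This article shows that it is not. A suitable play is produced by a process with two rules, whose analysis needs no linear order, no ordinal and no notion of optimality. The theorem follows in a slightly stronger form.

Section~\ref{subsect:not} fixes the notations; Section~\ref{subsect:mr} states the result; Section~\ref{subsect:pw} compares the proof with earlier ones; Section~\ref{subsect:prelim} makes one observation on chains; Section~\ref{sect:isg} contains the proof; Section~\ref{sect:app} derives the usual consequences.

\subsection{Notations}\label{subsect:not}

Let $C$ be a non-empty set. The notations are mostly those of~\cite{LeRoux13}.
\begin{itemize}
\item The elements of $C^*$ (finite sequences) are called \emph{nodes}, and the elements of $C^\omega$ (infinite sequences) are called \emph{plays}. Positions are numbered from $0$.
\item $|\gamma|$ is the length of the node $\gamma$. The sets $C^{<n}$ and $C^{2*}$ consist of the nodes of length less than $n$ and of even length, respectively.
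\item $q_{<n}:=q_0\dots q_{n-1}$. Juxtaposition denotes concatenation, so $\gamma C^\omega$ is the set of plays with prefix $\gamma$. The sets $\gamma C^\omega$ generate the topology of $C^\omega$.
\item A play $q$ \emph{agrees with $s:C^*\to C$ on $X\subseteq C^*$} if $q_k=s(q_{<k})$ whenever $q_{<k}\in X$. The \emph{induced play} $p(s)$ is the unique play that agrees with $s$ on all of $C^*$.
\item An \emph{infinite ascending chain} of a binary relation $\prec$ is a sequence $(o_n)_{n\in\mathbb{N}}$, repetitions allowed, such that $o_n\prec o_{n+1}$ for all $n$.
\end{itemize}

\subsection{The main result}\label{subsect:mr}

Two kinds of games are involved. The first kind may have any number of agents and outcomes, and the preferences are arbitrary binary relations.

\begin{defi}[Infinite sequential game and Nash equilibrium]
An \emph{infinite sequential game} $\langle A,C,d,O,v,(\prec_a)_{a\in A}\rangle$ consists of non-empty sets $A$ of agents, $C$ of choices and $O$ of outcomes, a map $d:C^*\to A$ giving the \emph{owner} of each node, a map $v:C^\omega\to O$, and binary relations $\prec_a$ over $O$. Here $o\prec_a o'$ reads ``$a$ prefers $o'$ to $o$''.

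A \emph{strategy profile} is a function $t:C^*\to C$. It is a \emph{Nash equilibrium} if there are no agent $a$ and profile $t'$ such that $t'$ coincides with $t$ outside $d^{-1}(a)$ and $v(p(t))\prec_a v(p(t'))$.
\end{defi}

The second kind has two players and a winning set. For convenience their strategies are total functions, whose values at the nodes of the opponent are irrelevant.

\begin{defi}[Win-lose game and determinacy]\label{defn:wl}
Let $D\subseteq C^*$ and $W\subseteq C^\omega$. In the game $\langle C,D,W\rangle$, a function $s:C^*\to C$ is \emph{winning for the first player} if every play that agrees with $s$ on $D$ is in $W$. It is \emph{winning for the second player} if no play that agrees with $s$ on $C^*\setminus D$ is in $W$. The game is \emph{determined} if some function is winning for one of the players.
\end{defi}

This is equivalent to winning against every strategy of the opponent, as in~\cite{LeRoux13}. Indeed, a play $q$ that agrees with $s$ on the nodes of one player is what arises when the other player uses the strategy $\gamma\mapsto q_{|\gamma|}$.

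Unless stated otherwise, the ambient theory is ZF+DC, that is, Zermelo-Fraenkel set theory with dependent choice. The theorem to be reproved is the following.

\begin{thm}[Le Roux {\cite[Theorems 1.5 and 2.9]{LeRoux13}}]\label{thm:leroux}
An infinite sequential game has a Nash equilibrium if the conditions below hold for some $\Gamma\subseteq\mathcal{P}(C^\omega)$.
\begin{enumerate}[\em(1)]
\item The set $O$ admits a well-order.
\item The inverse of each $\prec_a$ is strictly well-founded.
\item $\Gamma$ contains $v^{-1}(O')\cap\gamma(C-\{c\})C^\omega$ for all $O'\subseteq O$, $\gamma\in C^*$ and $c\in C$.
\item For all $D\subseteq C^*$ and $W\in\Gamma$, the game $\langle C,D,W\rangle$ is determined.
\end{enumerate}
\end{thm}

Section~\ref{sect:isg} proves the statement below.

\begin{thm}\label{thm:main}
An infinite sequential game has a Nash equilibrium if the conditions below hold.
\begin{enumerate}[\em(i)]
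\item No $\prec_a$ has an infinite ascending chain.
\item For all $a\in A$, $o\in O$, $\gamma\in C^*$, $c\in C$ and $D\subseteq C^*$, the following game is determined.
\[\big\langle C,\;D,\;\{q\in\gamma(C-\{c\})C^\omega\mid o\prec_a v(q)\}\big\rangle\]
\end{enumerate}
\end{thm}

Theorem~\ref{thm:leroux} is a special case. Condition (2) implies (i), because the range of an infinite ascending chain has no $\prec_a$-maximal element. Conditions (3) and (4) imply (ii), by taking $O':=\{o'\in O\mid o\prec_a o'\}$. Condition (1) is not needed.

\subsection{Previous works}\label{subsect:pw}

The overall plan is classical: find a suitable play, and let the other agents punish the first one who leaves it. Mertens and Neyman used it to obtain $\varepsilon$-equilibria for bounded Borel payoffs; see~\cite{Mertens87} and the account in~\cite{MYS09}. Related transfers appear in~\cite{TR97} and~\cite{GU08}. The second half of Section~\ref{sect:isg} follows this plan, with essentially the same win-lose games as~\cite{LeRoux13}, and no novelty is claimed for it.

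The difference lies in the construction of the play. Mertens and Neyman obtain it from nearly optimal strategies in auxiliary zero-sum games. Le Roux~\cite{LeRoux13} first extends the inverse preferences to well-orders. He then defines guarantees and best guarantees as terminal intervals of outcomes, proves that best guarantees are attained, builds a sequence of profiles by optimising at deeper and deeper nodes, and proves that optimality at each node of the play survives all later modifications as well as the limit. Le Roux and Pauly adapt this method to strict weak orders~\cite{LRP21}, where they also treat some preferences with infinite ascending chains, and to finite-memory strategies~\cite{LRP18}. Both works still rely on best guarantees.

Lemma~\ref{lem:play} below replaces all of this machinery, namely Lemmas 1.11, 2.2, 2.4, 2.6 and 2.8 of~\cite{LeRoux13} together with the related definitions. It keeps one idea from~\cite[Definition 2.7]{LeRoux13}, which is also common in constructions of subgame-optimal strategies: an agent changes strategy only for a strict improvement, and therefore only finitely often. Here, however, the improvement is witnessed by a single outcome, so strategies are never evaluated or compared. For real payoffs, the plays given by the lemma are akin to the viable plays of~\cite{MYS09}.

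\subsection{Preliminaries}\label{subsect:prelim}

Dependent choice says that if every element of a set has a successor for some relation, then every element starts an infinite sequence of successors. It implies countable choice. Only one standard fact about relations is needed.

\begin{obs}\label{obs:tc}
If $\prec$ has no infinite ascending chain, then $\prec$ is irreflexive, and its transitive closure has no infinite ascending chain either.
\end{obs}

\begin{proof}
If $o\prec o$, the constant sequence $o$ is a chain. Given a chain for the transitive closure, choose a finite $\prec$-path for each of its steps and concatenate these paths.
\end{proof}

\section{Infinite sequential games}\label{sect:isg}

This section proves Theorem~\ref{thm:main} for a fixed game $\langle A,C,d,O,v,(\prec_a)_{a\in A}\rangle$. It uses one notion: the owner of a node beats an outcome if, from this node on, he or she can force something preferable to it.

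\begin{defi}[Beating an outcome]\label{defn:beat}
Let $\gamma\in C^*$, let $a:=d(\gamma)$, and let $s:C^*\to C$. Let $P(\gamma,s)$ be the set of plays in $\gamma C^\omega$ that agree with $s$ on $d^{-1}(a)\cap\gamma C^*$. The function $s$ \emph{beats $o$ at $\gamma$} if $o\prec_a v(q)$ for all $q\in P(\gamma,s)$.
\end{defi}

The lemma below provides a play whose outcome cannot be beaten anywhere along the way. It does not involve determinacy.

\begin{lem}[Unbeaten play]\label{lem:play}
If no $\prec_a$ has an infinite ascending chain, there is a play $p$ such that no function beats $v(p)$ at any prefix of $p$.
\end{lem}

\begin{proof}
Enlarging the preferences only makes outcomes easier to beat, so by Observation~\ref{obs:tc} we may assume that they are transitive. Let us also add a new element $\bot$, with $\bot\prec_a o$ for all $a\in A$ and $o\in O$.

A token is placed at the root. Each agent $a$ holds a \emph{benchmark} $o_a$, initially $\bot$, and a \emph{plan} $s_a:C^*\to C$, initially some fixed constant function. When the token is at $\gamma$, the owner $a:=d(\gamma)$ performs one of two steps.
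\begin{itemize}
\item \emph{Raise.} If some $s$ beats at $\gamma$ some outcome $o$ with $o_a\prec_a o$, then $a$ replaces $(o_a,s_a)$ with one such pair $(o,s)$. The token stays at $\gamma$.
\item \emph{Move.} Otherwise, $a$ moves the token to $\gamma s_a(\gamma)$.
\end{itemize}
A step is always possible, so dependent choice yields an infinite run of this process. The successive benchmarks of an agent are ascending, so each agent raises only finitely often. In particular the token leaves every node that it reaches, and thus traces a play $p$.

Let us show that \emph{every benchmark $o$ ever held by an agent $a$ satisfies $o\prec_a v(p)$}. By transitivity it suffices to consider the last one. If $a$ never raises, it is $\bot$. Otherwise let $(o,s)$ be the pair adopted by $a$ in his or her last raise, at some node $\gamma$. From $\gamma$ on, all the moves of $a$ are given by $s$, so $p\in P(\gamma,s)$. Since $s$ beats $o$ at $\gamma$, we obtain $o\prec_a v(p)$.

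Now if some $s$ did beat $v(p)$ at a prefix $\gamma$ of $p$, the raise to $(v(p),s)$ would always be available to the owner of $\gamma$, and the token would never have left $\gamma$.
\end{proof}

Determinacy now turns the inability of an agent to beat $v(p)$ into a joint threat by the other agents.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be given by Lemma~\ref{lem:play}. For $n\in\mathbb{N}$ let $a_n:=d(p_{<n})$ and
\[D_n:=C^{<n}\cup d^{-1}(a_n),\qquad W_n:=\{q\in p_{<n}(C-\{p_n\})C^\omega\mid v(p)\prec_{a_n}v(q)\}.\]
Assume that some $s$ is winning for the first player in $\langle C,D_n,W_n\rangle$. Then $p(s)\in W_n$, so $s(p_{<k})=p_k$ for all $k<n$. Hence every play in $P(p_{<n},s)$ agrees with $s$ on $D_n$, and so lies in $W_n$. Thus $s$ beats $v(p)$ at $p_{<n}$, which is impossible. By (ii) and countable choice, we may therefore pick for each $n$ a function $t_n$ that is winning for the second player in $\langle C,D_n,W_n\rangle$. Let us define a profile $t$, which induces $p$, as follows.
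\[t(\gamma):=\begin{cases}
p_{|\gamma|} & \text{if $\gamma$ is a prefix of $p$,}\\
t_n(\gamma) & \text{if $n$ is the first position where $\gamma$ differs from $p$.}
\end{cases}\]

Let $a\in A$, let $t'$ coincide with $t$ outside $d^{-1}(a)$, and let $q:=p(t')$. We must show that $v(p)\prec_a v(q)$ fails. If $q=p$, this is irreflexivity (Observation~\ref{obs:tc}). Otherwise let $n$ be the first position where $q$ differs from $p$. Then $t'(p_{<n})\neq t(p_{<n})$, so $a=a_n$. If $q_{<k}\notin D_n$, then $k>n$ and $d(q_{<k})\neq a$, so
\[q_k=t'(q_{<k})=t(q_{<k})=t_n(q_{<k}).\]
Thus $q$ agrees with $t_n$ on $C^*\setminus D_n$, whence $q\notin W_n$. Since $q\in p_{<n}(C-\{p_n\})C^\omega$, this means that $v(p)\prec_a v(q)$ fails. So $t$ is a Nash equilibrium.
\end{proof}

\section{Applications of the transfer theorem}\label{sect:app}

The proof of Theorems~\ref{thm:leroux} and~\ref{thm:main} is now complete. This section recovers the existence results of~\cite[Section 3]{LeRoux13}, without their countability assumption on the outcomes.

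Determinacy results are usually stated for alternating games, \textit{i.e.} for $D=C^{2*}$, and the reduction to this case is folklore. In the version below, both players name a choice at every round and only that of the owner counts. It involves preimages only, whereas the insertion of dummy moves in~\cite{LeRoux13} requires a study of direct images.

\begin{lem}[Alternation]\label{lem:alt}
For every $D\subseteq C^*$ there is a continuous $f:C^\omega\to C^\omega$ such that $\langle C,D,W\rangle$ is determined whenever $\langle C,C^{2*},f^{-1}(W)\rangle$ is.
\end{lem}

\begin{proof}
Define $q=f(x)$ recursively by $q_n:=x_{2n}$ if $q_{<n}\in D$, and $q_n:=x_{2n+1}$ otherwise. Since $q_{<n}$ depends only on $x_{<2n}$, the map $f$ is continuous.

Fix $c_0\in C$, and let $s$ be winning for one of the players in the alternating game. In $\langle C,D,W\rangle$, the same player builds a sequence $x$ alongside the actual play $q$, two entries per round, always computing his or her own entry by $s$. If the player owns $q_{<n}$, the entry of the opponent is set to $c_0$ and the entry of the player is used as $q_n$. Otherwise the entry of the opponent is set to the observed choice $q_n$. Then $x$ agrees with $s$ on the nodes of the player and $f(x)=q$, so the player wins.
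\end{proof}

The \emph{quasi-Borel} subsets of $C^\omega$ form the least class that contains the open sets and is closed under complements, countable unions, and unions of families whose members are included in pairwise disjoint open sets. Martin~\cite{Martin90} proved in ZFC that $\langle C,C^{2*},W\rangle$ is determined for every non-empty $C$ and every quasi-Borel $W$.

\begin{cor}[ZFC]\label{cor:qb}
An infinite sequential game has a Nash equilibrium if no preference has an infinite ascending chain and $\{q\in C^\omega\mid o\prec_a v(q)\}$ is quasi-Borel for all $a\in A$ and $o\in O$.
\end{cor}

\begin{proof}
The winning sets in (ii) are intersections of a quasi-Borel set with an open set, so they are quasi-Borel. Their continuous preimages are quasi-Borel too, because such preimages preserve openness, disjointness, complements and unions. So (ii) follows from Martin's theorem and Lemma~\ref{lem:alt}.
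\end{proof}

The hypothesis on $v$ holds when $O$ is countable and each $v^{-1}(o)$ is quasi-Borel, which is the setting of~\cite[Theorem 3.2]{LeRoux13}. Since $O$ is now arbitrary, the theorem of Mertens and Neyman~\cite{Mertens87}, and its extension to countably many agents~\cite{LRP21}, are instances as well. Given $\varepsilon>0$ and Borel payoffs $u_a:C^\omega\to\mathbb{R}$ that are bounded from above, let $O:=C^\omega$, let $v$ be the identity, and let $q\prec_a q'$ mean $u_a(q)+\varepsilon<u_a(q')$. Corollary~\ref{cor:qb} then yields an $\varepsilon$-equilibrium.

The last application assumes the axiom of determinacy (AD), by which all alternating games over a countable set of choices are determined. It extends the existence part of~\cite[Theorem 3.3]{LeRoux13} to arbitrary sets of outcomes, including those, such as $\mathbb{R}$, that cannot be well-ordered under AD.

\begin{cor}[ZF+DC+AD]
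An infinite sequential game has a Nash equilibrium if $C$ is countable and no preference has an infinite ascending chain.
\end{cor}

\begin{proof}
Condition (ii) holds by AD and Lemma~\ref{lem:alt}.
\end{proof}

\section{Conclusion}

The transfer theorem rests on two independent facts, one for each hypothesis of Theorem~\ref{thm:main}. The absence of infinite ascending chains forces every agent to stop raising, which yields an unbeaten play. Determinacy then supplies the threats that make this play an equilibrium. Neither step requires the preferences to be linear or the agents to have optimal strategies.

\end{document}
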